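\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\eu}[1]{\lvert #1\rvert_2}

\title{Computable Values for Mean-Payoff Games\\ with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Computable Values for Mean-Payoff Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study mean-payoff games in which the controller sees only part of the
state. Their threshold problems are known to be undecidable. First, we
show that the value of every such game can be computed to any precision,
together with a finite-memory strategy achieving that precision. The proof
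chops plays into factors on which the game is a synchronised product of
smaller games. We then consider the non-strict threshold problem for blind
games, that is, non-strict non-universality of limit-average automata,
which was open. It is undecidable when runs are valued by their upper
average, and decidable when they are valued by their lower average.
\end{abstract}

\section{Introduction}

\paragraph{Mean-payoff games}
In a mean-payoff game, two players build an infinite path in a weighted
graph, and one of them, Eve, tries to keep the long-run average weight
low. These games are a basic model for the synthesis of controllers with
performance guarantees. When Eve sees the current state, she needs no
memory, and the value is a rational number that can be computed
exactly~\cite{EM,ZP}. A controller, however, usually sees only a few
sensors. This leads to games with \emph{imperfect information}. In the
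extreme case of \emph{blind} games Eve sees nothing, and the game is a
nondeterministic limit-average automaton~\cite{CDH} whose input she
chooses.

\paragraph{Undecidability and approximation}
Degorre et al.~\cite{DDGRT} proved that threshold problems are undecidable
under imperfect information, already for blind games if the threshold is
strict. Hunter et al.~\cite{HPPR} extended these negative results and
isolated decidable subclasses. Two questions remain. The first is whether
the value can at least be approximated. For partially observable Markov
decision processes it cannot~\cite{MHC}, even though finite-memory
strategies are almost optimal there~\cite{CSZ}. The closest positive
results we know of are the approximate comparison of distance
automata~\cite{CD} and the approximation of the tropical joint spectral
radius~\cite{DGM}. Both concern words chosen by a single player, and so
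correspond to the blind case. To our knowledge, no approximation algorithm
was known when Eve has to react to observations chosen by an opponent. The
second question is whether the non-strict threshold problem is decidable
for blind games. Boker~\cite{Boker} records it as open in December 2026.
We answer both.

\paragraph{Computing the value by synchronised chopping}
Our proof resembles an argument of Filiot, Mazzocchi and Raskin~\cite{FMR}. They
show that weighted expressions with iterated sum are decidable if all
subexpressions chop the input word at the same positions. The
subexpressions can then be replaced by their product, which is handled by
an induction on \emph{tuples}, and what is left is a commutative sum over
the factors. A game has no such structure exactly, but we show in
Sections~\ref{sec:arenas} and~\ref{sec:compress} that it has one up to an
error of $\eps$ per step. If the costs of the states that Eve considers
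possible are close together, the play can be chopped. If they are far
apart, the game behaves for a while as a product of smaller games. The
property carried through the induction in~\cite{FMR} is semi-linearity.
Ours is that any strategy can be \emph{compressed} in time by an arbitrary
factor, with an error that does not depend on the factor. It follows that
the value is computable (Theorem~\ref{thm:main}).

\paragraph{Non-strict thresholds}
Two overlapping decompositions of a word suffice for
undecidability, as shown in~\cite{FMR}, building on~\cite{DGM}. In
Section~\ref{sec:blind} we make that construction invariant under scaling,
and deduce that the non-strict problem is undecidable for upper averages.
For lower averages we prove it decidable. Section~\ref{sec:discussion}
states the limits of our results.\footnote{Every proof that is sketched in
the body is given in full in the Appendix.}

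\section{Mean-Payoff Games}\label{sec:games}

\paragraph{Games and strategies}
A \emph{game} is a tuple $G=(Q,q_0,\Sigma,\Delta,w,o)$, with finite sets
$Q$ of states and $\Sigma$ of actions, an initial state $q_0$, transitions
$\Delta\subseteq Q\times\Sigma\times Q$, weights $w:\Delta\to\mathbb{Q}$,
and a map $o$ from states to observations. Every state has a successor for
every action. In each step Eve picks an action, Adam picks a transition
with that action from the current state, and Eve is told the observation
of the new state. A \emph{strategy} maps the past actions and observations
to the next action. It has \emph{finite memory} if a finite transducer
computes it. The game is \emph{blind} if $o$ is constant. A strategy is
then an infinite word, and its plays are the runs on that word.

\paragraph{Values}
We read weights as costs. The \emph{upper average} of a play
$t_1t_2\dots\in\Delta^\omega$ is $\limsup_n\frac1n\sum_{i\le n}w(t_i)$,
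and its \emph{lower average} is the corresponding $\liminf$. We let
$\cost(\sigma)$ be the supremum of the upper averages of the plays
consistent with $\sigma$, and $\val(G)=\inf_\sigma\cost(\sigma)$. Up to a
change of sign, this is the usual game in which Eve maximises the limit
inferior of the mean payoff. If $\sigma$ has finite memory, then
$\cost(\sigma)$ is the largest mean weight of a reachable cycle in the
product of $G$ and $\sigma$, so it is computable. Our main result is the
following.

\begin{theorem}\label{thm:main}
Given a game $G$ and a rational $\eps>0$, one can compute a finite-memory
strategy $\sigma$ with $\cost(\sigma)\le\val(G)+\eps$. In particular,
$\val(G)$ can be computed to any precision.
\end{theorem}

The next proposition gives upper bounds that converge to the value. It
does not tell when they are close to it, which is the purpose of
Sections~\ref{sec:arenas} and~\ref{sec:compress}.

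\begin{proposition}\label{prop:fm}
If $\val(G)<\lambda$, there are a finite-memory strategy and a number
$B\ge1$ such that every play prefix of length $t$ consistent with this
strategy has weight at most $B+\lambda t$.
\end{proposition}

\begin{proof}[Sketch]
Unfold a good strategy and rank the nodes by ordinals, so that paths of
constant rank have bounded overcost. Positional determinacy of parity
games provides finitely many histories from which the strategy can safely
be restarted. If restarts are rare, they cost little.\qed
\end{proof}

\section{Synchronised Arenas}\label{sec:arenas}

For each state that she considers possible, Eve can keep in a register the
largest weight of a path leading to it. The induction requires several
groups of such registers, all driven by the same play.

\begin{definition}
An \emph{arena} $\A$ with $k$ groups consists of finite sets $V$ of
vertices and $\Sigma$ of actions, and of the following data.
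\begin{itemize}
\item For $v\in V$ and $a\in\Sigma$, a finite nonempty set $E(v,a)$ of
edges leaving $v$.
\item For $v\in V$, a finite set $Q_v$ of \emph{registers}, partitioned
into nonempty \emph{groups} $Q_v^1,\dots,Q_v^k$.
\item For each edge $e$ from $v$ to $v'$, a $Q_v\times Q_{v'}$ matrix
$M_e$ whose entries are $-\infty$ or rationals in $[-1,1]$. Each column
has a finite entry, and finite entries occur only in the blocks
$Q_v^i\times Q_{v'}^i$.
\end{itemize}
The \emph{excess} of $\A$ is $\max_v|Q_v|-k$.
\end{definition}

\paragraph{Semantics}
At $v$, Eve picks an action $a$ and Adam picks an edge of $E(v,a)$. A
\emph{history} from $v$ is a finite path starting at $v$. A strategy
$\sigma$ from $v$ maps these histories to actions, and a
\emph{$\sigma$-history} is one consistent with $\sigma$. For
$x\in\R^{Q_v}$ and a \emph{step size} $\theta\in(0,1]$ we define
\[
 (x\cdot_\theta e)(q')=\max_{q}\,\bigl(x(q)+\theta M_e(q,q')\bigr),
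\]
and extend this to histories. We omit $\theta$ when it is $1$, and write
$[h]=0\cdot h$.

A vector $c\in\R^k$ is identified, at every vertex, with the valuation
giving $c_i$ to all registers of group $i$. With $\nm{\cdot}$ the maximum
norm, we have
\begin{equation}\label{eq:basic}
 \nm{x\cdot_\theta h-y\cdot_\theta h}\le\nm{x-y},\qquad
 c\cdot_\theta h=c+\theta[h],\qquad \nm{[h]}\le|h| .
\end{equation}
Let $\tp(x)\in\R^k$ list the maxima of the groups. The \emph{spread} of
$x$ is $\spr(x)=\nm{x-\tp(x)}$, and it satisfies
$|\spr(x)-\spr(y)|\le2\nm{x-y}$. A \emph{clock} is a group with a single
register and weight $1$ on every edge. Adding a clock does not change the
excess.

\begin{example}\label{ex:knowledge}
Let $G$ be a game with weights in $[-1,1]$. Its \emph{knowledge arena} has
one group. The vertices are the nonempty sets $S\subseteq Q$, with
$Q_S=S$. For each observation carried by some $a$-successor of $S$, the
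set $E(S,a)$ has an edge $e$ to the set of all $a$-successors of $S$ with
that observation. We put $M_e(q,q')=w(q,a,q')$ if this transition exists,
and $-\infty$ otherwise. Strategies from $\{q_0\}$ are the strategies of
$G$, and $[h](q)$ is the largest weight of a play prefix that is
compatible with $h$ and ends in $q$.
\end{example}

\paragraph{Compression}
A history read with a small step size $\theta$ needs $1/\theta$ steps to
do what an ordinary step does. Eve can nevertheless imitate it with
ordinary steps.

\begin{theorem}\label{thm:compress}
Given an arena and a rational $\eps\in(0,1]$, one can compute $N$ with the
following property. For all $\theta\in(0,1]$, $v\in V$, $x\in\R^{Q_v}$ and
strategies $\sigma$ from $v$, there is a strategy $\tau$ from $v$ such
that, for every $\tau$-history $g$, some $\sigma$-history $h$ with the
same last vertex satisfies
\[
 \nm{x\cdot g-x\cdot_\theta h}\le N+\eps|g| .
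\]
\end{theorem}

The point is that $N$ depends neither on $\theta$ nor on $\sigma$. We
prove this in the next section, and first derive the main result from it.

\begin{proof}[of Theorem~\ref{thm:main}]
Rescale the weights into $[-1,1]$, and assume that $1/\eps$ is an integer.
Let $N$ be given by Theorem~\ref{thm:compress} for the knowledge arena
with a clock added. Write $\max[h]$ for the largest register other than
the clock. Fix a rational $\lambda\in[-1,1]$.

Suppose that $\val(G)<\lambda$. By Proposition~\ref{prop:fm}, there are
$\sigma$ and $B\ge1$ with $\max[h]\le B+\lambda|h|$ for all
$\sigma$-histories $h$. Apply Theorem~\ref{thm:compress} with $x=0$ and
$\theta=1/B$. For $g$ and $h$ as in that theorem we have
$\max[g]\le1+\lambda\theta|h|+N+\eps|g|$, and the clock shows that
$\theta|h|$ is within $N+\eps|g|$ of $|g|$. Hence all $\tau$-histories $g$
satisfy
\begin{equation}\label{eq:test}
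 \max[g]\le1+2N+(\lambda+2\eps)|g| .
\end{equation}

Now run two searches in parallel. The first looks for a finite-memory
strategy of cost at most $\lambda+3\eps$. The second looks for a horizon
$t$ such that no strategy ensures~\eqref{eq:test} for all $|g|\le t$,
which is a finite game. If the second search succeeds, then
$\val(G)\ge\lambda$ by the above. If it never does, K\"onig's lemma gives
a strategy ensuring~\eqref{eq:test} for all $g$. Then
$\val(G)\le\lambda+2\eps$, and the first search succeeds by
Proposition~\ref{prop:fm}.

Do this for $\lambda=-1,-1+\eps,\dots,1$ and stop at the first $\lambda$
for which a strategy is returned. Then $\val(G)\ge\lambda-\eps$, so this
strategy is within $4\eps$ of the value. If none is returned, then
$\val(G)=1$ and any strategy is optimal.\qed
\end{proof}

\section{Compression of Strategies}\label{sec:compress}

We prove Theorem~\ref{thm:compress} by induction on the excess. In this
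section $\A$ is a fixed arena, which we may assume to have a clock, and
the theorem is assumed for all arenas of smaller excess. All precision
parameters are rational.

\paragraph{Large spread}
The induction hypothesis is used only in the next lemma.

\begin{lemma}\label{lem:wide}
Given $\delta\in(0,1]$, one can compute $K\ge1$ with the following
property. For all $\theta,v,x,\sigma$ as in Theorem~\ref{thm:compress},
there is a strategy $\tau$ from $v$ such that, if $g$ is a $\tau$-history
whose proper prefixes $g'$ all satisfy $\spr(x\cdot g')>K+\delta|g'|$,
then some $\sigma$-history $h$ with the same last vertex satisfies
$\nm{x\cdot g-x\cdot_\theta h}\le K+\delta|g|$.
\end{lemma}

\begin{proof}[Sketch]
A large spread gives a wide gap inside some group. For a long time the
registers on the two sides of the gap evolve as two separate groups, in an
arena of smaller excess. This stops early if one side disappears. That
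happens rarely, since gaps take time to open.\qed
\end{proof}

\paragraph{Chopping}
Fix $\eta\in(0,1]$. A history $g$ is \emph{flat} if it is nonempty and
$\spr([g])\le\eta|g|$. A \emph{partial block} is a history with no flat
proper prefix, and a \emph{block} is a flat partial block. Every history
factorises uniquely as $g=g_1\cdots g_mg_*$, where the $g_j$ are blocks
and $g_*$ has no flat prefix. All groups are chopped at the same
positions, and we define the iterated sum
\[
 \langle g\rangle=\tp([g_1])+\dots+\tp([g_m])+[g_*].
\]

\begin{lemma}\label{lem:chop}
Every history $g$ satisfies $\nm{[g]-\langle g\rangle}\le\eta|g|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, $[g_1g']=[g_1]\cdot g'$ is within
$\spr([g_1])\le\eta|g_1|$ of $\tp([g_1])+[g']$. Conclude by induction on
the number of blocks.\qed
\end{proof}

Short blocks cannot be compressed by the factor $1/\theta$. We therefore
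let the factor depend on the length scale $\ell$. It is essential that, at
a given scale, the same factor works for all blocks, whatever their
starting vertex.

\begin{lemma}\label{lem:block}
Given $\eta$, one can compute an integer $T\ge1$ with the following
property. Let $\theta\in(0,1]$, and let $\sigma_v$ be a strategy from $v$
for each $v\in V$. There are strategies $\tau_v$ and numbers
$\vartheta(\ell)\in[\theta,1]$, for $\ell=1,2,\dots$, such that:
\begin{itemize}
\item $\vartheta(\ell)=\theta$ for all $\ell\ge T$;
\item for every $\tau_v$-history $g$ that is a partial block, and every
$\ell\ge|g|$, some $\sigma_v$-history $h$ with the same last vertex
satisfies $\nm{[g]-\vartheta(\ell)[h]}\le\eta\ell$.
\end{itemize}
\end{lemma}

\begin{proof}[Sketch]
Eve first copies $\sigma_v$, and uses Lemma~\ref{lem:wide} once the block
is long. Each time its length doubles, she may change the step size. Up to
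a small error, there are only finitely many ways the family $(\sigma_v)$
can look at a given scale. She skips all scales between two that look
alike, and so reaches $\theta$ after boundedly many doublings.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:compress}, sketch]
By Lemma~\ref{lem:chop} it is enough to steer the vector sum
$\langle g\rangle$. We follow the principle of Blackwell's
approachability~\cite{Blackwell} and of Krasovskii and Subbotin's extremal
aiming~\cite{KS}. During a phase, Eve watches only the direction $p$ in
which she is away from the valuations reachable under $\sigma$. She
chooses one continuation of $\sigma$ per vertex, and compresses these by
Lemma~\ref{lem:block}. The blocks of a cycle share a compression factor,
so cycles make almost no progress along $p$. Boundedly many blocks lie
outside the cycles, and for them the factor is the correct one.\qed
\end{proof}

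\section{Blind Games with Non-strict Thresholds}\label{sec:blind}

We now turn to exact questions on blind games. The threshold can be taken
to be $0$ by shifting the weights. The two averages give opposite answers.

\begin{theorem}\label{thm:upper}
It is undecidable whether a blind game has a word all of whose runs have
upper average at most $0$. The problem whether $\val(G)\le0$ is
co-r.e.-complete, both for blind games and for all games.
\end{theorem}

\begin{proof}[Sketch]
Eve lists finite prefixes of the computation of a two-counter machine. As
in~\cite{FMR}, two overlapping decompositions compare adjacent
configurations and sum the errors. With the usual encoding, one small
error would allow an arbitrarily long computation, and would vanish in the
average. So we encode counters by ratios of lengths, and halve the scale
at each step. An early error then costs a fixed fraction of the length of
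the prefix.\qed
\end{proof}

\begin{theorem}\label{thm:lower}
It is decidable whether a blind game has a word all of whose runs have
lower average at most $0$.
\end{theorem}

\begin{proof}[Sketch]
Eve can repeat a factor until the past is negligible. A run that meets no
positive cycle meanwhile has its average pulled down to about $0$, or
below. The effects of such repetitions form a finite semigroup, in the
spirit of Simon's stabilisation~\cite{Simon}. Either this semigroup
contains a witness for Eve, or for some $n$ every word has a run that
eventually gains on each of its successive factors of length $n$. Both
conditions are semi-decidable.\qed
\end{proof}

\section{Discussion}\label{sec:discussion}

The bound $N$ of Theorem~\ref{thm:compress} grows by a few exponentials
with each unit of excess, so our proof gives no elementary bound. The
complexity of approximating the value is left open.

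For a finite-memory strategy, upper and lower averages give the same cost.
Theorem~\ref{thm:main} thus also approximates the best cost achievable
with finite memory under lower averages. With unbounded memory that cost
can be smaller, and we do not treat its approximation.

Finally, the algorithm of Theorem~\ref{thm:lower} combines two
semi-decision procedures, and we have no complexity bound for it.

\appendix

\section{Proof of Section~\ref{sec:games}}

\subsection{Proof of Proposition~\ref{prop:fm}}

We may assume that the weights are in $[-1,1]$, and we use the knowledge
arena of Example~\ref{ex:knowledge}. Choose $\sigma$ and $\lambda'$ with
$\cost(\sigma)<\lambda'<\lambda$. Let $D$ be the graph whose nodes are the
pairs $(h,q)$, where $h$ is a $\sigma$-history and $q$ belongs to its last
vertex. It has an arc $(h,q)\to(he,q')$ of weight $M_e(q,q')-\lambda'$
whenever this is finite. Every node is reachable from the root, so the
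partial sums of weights along any infinite path tend to $-\infty$.

\paragraph{Ranks}
We use a transfinite version of the ranks of~\cite{KV}. A node of a set
$Z$ is \emph{bounded in $Z$} if the weights of the finite paths that start
from it and stay in $Z$ are bounded above. Every nonempty $Z$ has such a
node, since otherwise we could concatenate infinitely many paths of weight
at least $1$. Let $Z_0$ contain all nodes, obtain $Z_{\alpha+1}$ by
removing from $Z_\alpha$ its bounded nodes, and take intersections at
limit ordinals. Every node is removed from some $Z_\alpha$, and we call
$\alpha$ its rank.

If a node is bounded in $Z_\alpha$, so are its successors in $Z_\alpha$.
Hence ranks do not increase along arcs. \emph{Mark} the arcs along which
the rank decreases. Every infinite path has finitely many marked arcs.
Moreover, for each $h$ there is a bound $C_h$ on the weights of the
unmarked paths that start at a node $(h,q)$.

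\paragraph{Restart points}
Label the step from $h$ to $he$ by $e$ and by the set of pairs $(q,q')$
whose arc is marked. Consider the infinite label sequences through which
every path from $q_0$ uses finitely many marked pairs. A B\"uchi automaton
recognises the complement of this set, so a deterministic parity automaton
$\mathcal P$ recognises the set itself. The \emph{type} of $h$ consists of
its last vertex and the state of $\mathcal P$ after reading its labels.

Define a parity game on the $\sigma$-histories and their types, with the
priorities of $\mathcal P$. From $h$, Adam chooses a $\sigma$-history $he$
and moves either to $he$ or to its type. From a type, Eve moves to any
$\sigma$-history of that type. She wins from the empty history by always
moving back to $he$. Parity games with finitely many priorities are
positionally determined, also on infinite graphs~\cite{Zielonka}. So she
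also wins by always choosing one fixed \emph{representative} of each type.
Let $C$ be the largest $C_h$ over the representatives and the empty
history, and choose $m\ge1$ with $\lambda'+C/m\le\lambda$.

\paragraph{The strategy}
The new strategy stores a $\sigma$-history $h$, plays $\sigma(h)$, and
appends the observed edge to $h$. Every $m$ steps it replaces $h$ by the
representative of its type. It has finite memory, and $\mathcal P$ accepts
all label sequences that it produces. Hence, in its product with $G$, no
reachable cycle contains a marked arc. Such a cycle splits at the restarts
into unmarked paths of $D$ of length $m$ and weight at most $C$. Its mean
weight in $G$ is thus at most $\lambda$. The product is finite, so the
bound $B$ exists.\qed

\section{Proof of Section~\ref{sec:compress}}

\subsection{Proof of Lemma~\ref{lem:wide}}

If the excess is $0$, all spreads are $0$ and the statement concerns only
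the empty history. Assume that it is positive, and let $d=\max_v|Q_v|$.

\paragraph{The split arena}
We build an arena $\A'$ with $k+1$ groups. It has a vertex $(v,i,X)$ for
each nonempty proper subset $X$ of $Q_v^i$. The registers are those of
$v$, and $X$ is moved to the new group. For an edge $e$ from $v$ to $v'$,
let
\[
 X'=\{q'\in Q_{v'}^i\mid M_e(q,q')\text{ is finite for some }q\in X\}.
\]
If $\emptyset\ne X'\ne Q_{v'}^i$, then $e$ leads from $(v,i,X)$ to
$(v',i,X')$. Its matrix is $M_e$ with the entries from $Q_v^i\setminus X$
to $X'$ set to $-\infty$. Otherwise $e$ is \emph{fatal}, and leads to a
sink specific to $(v,i,X,e)$ with the same registers and groups as
$(v,i,X)$. Fatal edges and the loops on sinks leave all registers
unchanged, including the clock. The excess of $\A'$ is smaller than that
of $\A$.

The \emph{gap} of a valuation is its minimum on $X$ minus its maximum on
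$Q_v^i\setminus X$. Suppose that the gap is at least $2$. Then, in $\A$,
each register of $X'$ attains its maximum at a predecessor in $X$. So a
non-fatal step has the same effect in $\A$ and $\A'$, and it reduces the
gap by at most twice the step size. In a fatal step, all registers of
$Q_{v'}^i$ take their value from the same side of the gap.

Let $\alpha=\delta/6$, let $N'$ be given by Theorem~\ref{thm:compress} for
$\A'$ and $\alpha$, and put
\[
 R=\lceil(N'+1)/\alpha\rceil,\qquad \Gamma=16dR,\qquad
 K=d\Gamma+2(d+1)R .
\]

\paragraph{The strategy}
Eve plays in rounds. She maintains a $\sigma$-history $h$, initially
empty, that ends in the current vertex. Let $y=x\cdot_\theta h$ at the
start of a round. If $\spr(y)<d\Gamma$, she gives up and plays arbitrarily
from then on. Otherwise some choice of $i$ and $X$ has gap at least
$\Gamma$. She applies Theorem~\ref{thm:compress} in $\A'$ to $y$ and to
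the continuation of $\sigma$ after $h$. She follows the resulting strategy
for $R$ steps, or until a fatal edge has been taken.

We claim that for each prefix $g_1$ of the round there is $h_1$, with the
same last vertex, such that $hh_1$ is a $\sigma$-history and, in $\A$,
\begin{equation}\label{eq:round}
 \nm{y\cdot g_1-y\cdot_\theta h_1}\le N'+1+\alpha|g_1|,\qquad
 \theta|h_1|\le2R .
\end{equation}
Take the history given by the theorem. If it ends in a sink, cut it just
after its fatal edge, which is also the last edge of $g_1$. The clock
gives $\theta|h_1|\le R+N'+\alpha R+1\le2R$. Along both histories, up to a
possible fatal edge, the gap therefore stays at least
$\Gamma-4R\ge\Gamma/2$, and $\A'$ agrees with $\A$. Applying the fatal
edge in $\A$, with step sizes $1$ and $\theta$, adds at most $1$ to the
distance. This proves the claim. At the end of the round, Eve replaces $h$
by $hh_1$.

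\paragraph{Counting the rounds}
Suppose that the history $g$ played so far spans $m$ rounds, the last one
possibly unfinished, and that $f$ of them ended with a fatal edge. Let $h$
be the matching $\sigma$-history. Then $m\le|g|/R+f+1$ and
$\theta|h|\le2Rm$.

For a valuation $y$, let $\mu(y)$ be the sum over the groups of the
Lebesgue measure of $\bigcup_q[y(q),y(q)+\Gamma/2]$, where $q$ ranges over
the group. We have $0\le\mu\le d\Gamma/2$. In a step of $h$, each new
register is within $\theta$ of an old one of its group, so $\mu$ grows by
at most $2d\theta$. In a fatal step, the intervals on one side of the gap
are lost, and they do not overlap the others. So $\mu$ then grows by at
most $2d\theta-\Gamma/2$. Summing along $h$ gives
$f\Gamma/2\le d\Gamma/2+4dRm$, that is, $f\le d+m/2$. Hence
$m\le2|g|/R+2d+2$.

By~\eqref{eq:basic}, the errors~\eqref{eq:round} of the rounds at worst
add up. Therefore
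\[
 \nm{x\cdot g-x\cdot_\theta h}\le\alpha Rm+\alpha|g|
 \le(d+1)R+3\alpha|g|\le K+\delta|g| .
\]
If Eve gives up after $g$, then
$\spr(x\cdot g)<d\Gamma+2(d+1)R+6\alpha|g|=K+\delta|g|$. So she does not
give up at a proper prefix of any history considered in the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:block}}

Let $\delta=\eta/13$, take $K$ from Lemma~\ref{lem:wide}, and put
$\ell_0=\lceil K/\delta\rceil$ and $\ell_i=2^i\ell_0$.

\paragraph{Step sizes}
The \emph{profile} of an integer $s\ge1$ is the set of triples
$(v,v',\lfloor[h]/(\delta s)\rfloor)$, where $h$ is a $\sigma_v$-history
of length at most $2s$ ending in $v'$. Rounding is componentwise. The
rounded entries have absolute value at most $2/\delta+1$. So the number of
possible profiles is at most some $P$ computable from $\A$ and $\delta$.

We define $1=\theta_0\ge\theta_1\ge\dots\ge\theta$. Write
$s_i=\ell_i/\theta_i$ and $S=\ell_0/\theta$.
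\begin{enumerate}
\item If $s_i\le S$, then $s_i$ is an integer, by induction. Let $s'$ be
the largest integer in $[s_i,S]$ with the same profile, and put
$\theta_{i+1}=\ell_i/s'$. Thus $s_{i+1}=2s'$.
\item If $s_i>S$, put $\theta_{i+1}=\max(\theta,(1-\delta)\theta_i)$.
\end{enumerate}
The $s_i$ increase, and those not exceeding $S$ have distinct profiles.
Hence $s_P>S$, that is, $\theta_P<2^P\theta$. As
$(1-\delta)^{P/\delta}\le2^{-P}$, we get $\theta_i=\theta$ for all
$i\ge i_1=P+\lceil P/\delta\rceil$. Let $T=\ell_{i_1}$, and let
$\vartheta(\ell)=\theta_i$ for the least $i$ with $\ell\le\ell_i$.

For every $\sigma_v$-history $h$ with $\theta_i|h|\le2\ell_i$, there is a
$\sigma_v$-history $\tilde h$ with the same last vertex such that
\begin{equation}\label{eq:rescale}
 \nm{\theta_i[h]-\theta_{i+1}[\tilde h]}\le2\delta\ell_i .
\end{equation}
In case 1 this follows from the equality of the profiles. In case 2 take
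$\tilde h=h$.

\paragraph{Strategies}
By induction on $i$, we define $\tau_v$ on histories shorter than $\ell_i$
so that the following holds. For every $\tau_v$-history $g$ that is a
partial block of length at most $\ell_i$, some $\sigma_v$-history $h$ with
the same last vertex satisfies
\begin{equation}\label{eq:layer}
 \nm{[g]-\theta_i[h]}\le4\delta\ell_i .
\end{equation}
For $i=0$, let $\tau_v$ copy $\sigma_v$ and take $h=g$. The error is $0$.

Assume~\eqref{eq:layer} for $i$. The clock gives $\theta_i|h|\le2\ell_i$,
so~\eqref{eq:rescale} yields $\tilde h$ such that
$y=\theta_{i+1}[\tilde h]$ is within $6\delta\ell_i$ of $[g]$. This
proves~\eqref{eq:layer} for $i+1$ when $|g|\le\ell_i$.

If $|g|=\ell_i$, Eve plays the next $\ell_i$ steps by
Lemma~\ref{lem:wide}, applied to $\theta_{i+1}$, to $y$ and to the
continuation of $\sigma_v$ after $\tilde h$. Let $gg_1$ be a resulting
partial block, and $g'$ a proper prefix of $g_1$. Since $gg'$ is not flat,
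\[
 \spr(y\cdot g')\ge\spr([gg'])-12\delta\ell_i
 >\eta(\ell_i+|g'|)-12\delta\ell_i\ge K+\delta|g'| .
\]
So the lemma applies to $g_1$. It gives a $\sigma_v$-history
$\tilde hh_1$ with the right last vertex and
\[
 \nm{[gg_1]-\theta_{i+1}[\tilde hh_1]}\le6\delta\ell_i+K+\delta\ell_i
 \le4\delta\ell_{i+1}.
\]
This completes the induction. Finally, the error is $0$ for
$\ell\le\ell_0$, and for $\ell_{i-1}<\ell\le\ell_i$ it is at most
$4\delta\ell_i\le\eta\ell$.\qed

\subsection{Proof of Theorem~\ref{thm:compress}}

Let $n=|V|$ and $\eta=\eps/(12kn)$. Take $K$ from Lemma~\ref{lem:wide}
with $\delta=\eta$, and $T$ from Lemma~\ref{lem:block}. Put
\[
 \rho=18knT/\eta,\qquad r=25\rho^2/(\eta T),\qquad N=3K+r/2+T .
\]
We write $\eu{\cdot}$ for the Euclidean norm on $\R^k$, so that
$\nm c\le\eu c\le k\nm c$.

\paragraph{The potential}
Fix $\theta,v,x,\sigma$. Let $V_0$ be the set of last vertices of
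$\sigma$-histories. For $u\in V_0$ and $y\in\R^{Q_u}$, define
\begin{align*}
 U(u,y)&=\min\{\nm{y-x\cdot_\theta h}\mid
   h\text{ is a $\sigma$-history ending in }u\},\\
 \Psi(u,y)&=\min_{c\in\R^k}\ \bigl(U(u,y-c)+\eu c^2/(2r)\bigr).
\end{align*}
The first minimum exists because, thanks to the clock, only finitely many
$h$ lead to any bounded set. Both functions are $1$-Lipschitz in $y$, and
$U-r/2\le\Psi\le U$. Our goal is to stay in $V_0$ and to keep
$U\le N+\eps t$ after $t$ steps.

Let $\sigma_{u,y}$ be the continuation of $\sigma$ after a history that
attains $U(u,y)$. By~\eqref{eq:basic}, every $\sigma_{u,y}$-history $h$
ends in some $u'\in V_0$ with
\begin{equation}\label{eq:super}
 U(u',y\cdot_\theta h)\le U(u,y).
\end{equation}

\paragraph{One phase}
A phase starts from a vertex $u_0\in V_0$ and a vector $c_0\in\R^k$. Let
$\Psi_0=\Psi(u_0,c_0)$, attained at $c^*$, and put $a=c_0-c^*$ and
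$p=c^*/r$. Comparing with $c=0$ gives $\eu p\le2$. For $u\in V_0$ and
$b\in\R^k$, let
\[
 F(u,b)=U(u,a+b)-U(u_0,a)-p^{\top}b,\qquad
 H(u)=\min_b\ \Bigl(F(u,b)+\frac{\eu b^2}{2\rho}\Bigr),
\]
and let $b_u$ attain $H(u)$. Then $H(u_0)\le0$. As $F$ is $3$-Lipschitz in
$b$ for the Euclidean norm, $\eu{b_u}\le6\rho$. We call $u$ an \emph{exit}
if $\eu{b_u}>\eta\rho$.

Apply Lemma~\ref{lem:block} to the strategies
$\sigma_u=\sigma_{u,a+b_u}$, chosen arbitrarily outside $V_0$. In a block
that starts at $u$, Eve plays $\tau_u$. By the lemma, the play stays in
$V_0$. The phase ends with the first block after which its length is at
least $T$ or the current vertex is an exit. We will prove that, if the
phase has so far produced a history $g$ ending in $u$, then
\begin{equation}\label{eq:phase}
 \Psi(u,c_0+\langle g\rangle)-\Psi_0\le
 \begin{cases}
 11kn\eta\,|g| & \text{if the phase ends with }g,\\
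 11kn\eta\,\max(T,|g|) & \text{in any case.}
 \end{cases}
\end{equation}

\paragraph{One block}
Let $g$ be a block played from $u$ to $u'$, where $u$ is not an exit, and
let $|g|\le\ell\le T$. Put $z=\tp([g])$ and
$\kappa=\theta/\vartheta(\ell)\in(0,1]$. Take $h$ from
Lemma~\ref{lem:block}. Since $g$ is flat,
$\nm{\kappa z-\theta[h]}\le2\kappa\eta\ell$. By~\eqref{eq:basic}
and~\eqref{eq:super},
\[
 U(u',a+b_u+\kappa z)\le U(u,a+b_u)+2\kappa\eta\ell .
\]
Use $b=b_u+\kappa z$ in the definition of $H(u')$. This gives
\[
 H(u')-H(u)\le2\kappa\eta\ell-\kappa\,p^{\top}z
 +\frac{\kappa\eu{b_u}\eu z}{\rho}+\frac{\kappa^2\eu z^2}{2\rho}.
\]
Now $\eu{b_u}\le\eta\rho$ and $\eu z\le k\ell\le\eta\rho$, so
\begin{equation}\label{eq:oneblock}
 H(u')-H(u)\le\kappa\,(4k\eta\ell-p^{\top}z).
\end{equation}
Here $\kappa$ depends only on $\ell$, and $\kappa=1$ for $\ell=T$.

\paragraph{Several blocks}
Suppose that the first $m\ge0$ blocks of the phase have total length less
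than $T$, and that none of them starts at an exit. Let $u$ be the vertex
reached, and let $z$ now be the sum of their tops. Decompose this walk on
$V$ into simple cycles and a simple path from $u_0$ to $u$. Each has at
most $n$ blocks.

On a cycle, sum~\eqref{eq:oneblock} with $\ell$ the length of its longest
block. The left-hand sides cancel, and we can divide by $\kappa$. So the
cycle contributes to $p^{\top}z$ at most $4kn\eta$ times its length. On
the path, sum~\eqref{eq:oneblock} with $\ell=T$. Together these give
\begin{equation}\label{eq:walk}
 H(u)+p^{\top}z\le8kn\eta T .
\end{equation}

Let $c=c^*+z-b_u$ and $\Phi=U(u,a+b_u)+\eu c^2/(2r)$. Since
$c_0+z-c=a+b_u$, we have $\Psi(u,c_0+z)\le\Phi$. Expand the square, and
use~\eqref{eq:walk} and $\eu{z-b_u}\le7\rho$:
\begin{equation}\label{eq:phi}
 \Phi=\Psi_0+F(u,b_u)+p^{\top}z+\frac{\eu{z-b_u}^2}{2r}
 \le\Psi_0+9kn\eta T-\frac{\eu{b_u}^2}{2\rho}.
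\end{equation}
If $u$ is an exit, then $\eu{b_u}^2/(2\rho)>\eta^2\rho/2=9kn\eta T$, so
$\Psi(u,c_0+z)<\Psi_0$. With $m=0$, this shows that $u_0$ is not an exit.
Hence no block of the phase starts at an exit. It also
proves~\eqref{eq:phase} at the end of a phase shorter than $T$.

Suppose that $u$ is not an exit, and that the phase continues with a
partial block $g'$ from $u$ to $u'$. Let $\ell=\max(T,|g'|)$, so that
$\vartheta(\ell)=\theta$. Lemma~\ref{lem:block} and~\eqref{eq:super} give
$U(u',a+b_u+[g'])\le U(u,a+b_u)+\eta\ell$. With the same vector $c$, we
get
\[
 \Psi(u',c_0+z+[g'])\le\Phi+\eta\ell .
\]
If $g'$ is a block, replacing $[g']$ by its top adds at most $\eta\ell$.
With~\eqref{eq:phi}, this proves the second line of~\eqref{eq:phase}, and
therefore the first line for phases of length at least $T$.

\paragraph{The whole play}
From $(v,x)$, Eve follows Lemma~\ref{lem:wide} up to the first history
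$g_0$ with $\spr(x\cdot g_0)\le K+\eta|g_0|$, if there is one. Until then,
and at $g_0$, we have $U\le K+\eta t$ after $t$ steps. Let
$c_0=\tp(x\cdot g_0)$. At the last vertex of $g_0$ and the vector $c_0$,
we have $\Psi\le U\le2(K+\eta|g_0|)$.

Eve now plays one phase after another. After a further history $g$ made of
complete phases, the next phase starts from the vector
$c_0+\langle g\rangle$. By~\eqref{eq:phase}, every further history $g$,
ending in $u$, satisfies
\[
 \Psi(u,c_0+\langle g\rangle)\le2(K+\eta|g_0|)+11kn\eta\,(T+|g|).
\]
By~\eqref{eq:basic} and Lemma~\ref{lem:chop}, $x\cdot g_0g$ is within
$K+\eta|g_0|+\eta|g|$ of $c_0+\langle g\rangle$. Since $U\le\Psi+r/2$, we
conclude that $U(u,x\cdot g_0g)\le N+\eps|g_0g|$.\qed

\section{Proof of Section~\ref{sec:blind}}

\subsection{Undecidability: Proof of Theorem~\ref{thm:upper}}

Take a deterministic two-counter machine. Each transition has a guard
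(${=}0$ or ${>}0$) and an update in $\{-1,0,1\}$ for each counter, and it
decrements only under the guard ${>}0$. It is co-r.e.-complete to decide
whether the computation from zero counters is infinite.

\paragraph{Encoding}
A \emph{session} is a word
\[
 \#\ t_1a^{n_1}b^{x_1}c^{y_1}\ \cdots\ t_ma^{n_m}b^{x_m}c^{y_m}
 \qquad(m\ge1,\ n_j\ge1),
\]
where $t_1\cdots t_m$ is a path from the initial state in the control
graph of the machine. The intended meaning is that $x_j/n_j=2^{-\gamma}$
if the first counter is $\gamma$ before $t_j$, and similarly for $y_j$ and
the second counter. We attach the following linear forms to the index $j$,
together with their analogues for $y$ and the second counter:
\begin{itemize}
\item $x_j-n_j$;
\item $n_j-x_j$, if $j=1$ or the guard of $t_j$ on the first counter is
${=}0$;
\item $2x_j-n_j$, if that guard is ${>}0$;
\item $\pm(2n_{j+1}-n_j)$ and $\pm(2^{1+u}x_{j+1}-x_j)$, if $j<m$, where
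$u$ is the update of $t_j$ on the first counter;
\item $n_m$, if $j=m$.
\end{itemize}
Let $\pi_j\ge0$ be the largest value of a form attached to $j$, and let
$\Pi=\sum_j\pi_j$.

The blind game branches into two components. A wrong guess in either leads
to a sink of weight $0$. The first component checks that the word is an
infinite sequence of sessions. After a format error it pays $1$ for ever.
It can also guess that no further $\#$ will come, and pay $1$ until one
does. All its other weights are $0$. So it has a run of average $1$ on an
ill-formed word, and only runs of average $0$ on a well-formed one.

In each session, the second component guesses a set of pairwise
non-consecutive indices $j$, and one form for each. It evaluates that form
by weighting the letters $a,b,c$ of the factors $j$ and $j+1$ with its
coefficients. It collects at most $\Pi$. It can collect at least $\Pi/2$,
by taking either all odd or all even indices.

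\paragraph{The computation is infinite}
Let $s_m$ encode its first $m$ steps as intended, with
$n_j=2^{2m+1-j}$. All the lengths are integers, and
$\Pi=n_m\le2^{1-m}|s_m|$. Consider the word $s_1^{k_1}s_2^{k_2}\cdots$
with $k_m=m|s_{m+1}|$. Up to time $t$, the completed sessions contribute
at most $o(t)$ to any run of the second component. The current session has
length $o(t)$. Hence all runs have upper average at most $0$.

\paragraph{The computation has $\ell$ steps}
Consider any session. From $n_{j+1}\le(n_j+\pi_j)/2$ we get
$\sum_jn_j\le2n_1+\Pi$. Also $x_j,y_j\le n_j+\pi_j$. So the session has
length at most $\sum_j(5n_j+2\pi_j)\le10n_1+7\Pi$.

Let $\gamma_j$ be the sum of the updates of $t_1,\dots,t_{j-1}$ on the
first counter. Put $\hat n_j=2^{1-j}n_1$ and
$\hat x_j=2^{-\gamma_j}\hat n_j$. As $2^{1+u}\ge1$, errors are never
amplified from one index to the next. Thus $|n_j-\hat n_j|\le\Pi$ and
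$|x_j-\hat x_j|\le2\Pi$, and likewise for $y_j$.

If $m\le\ell$, then $\hat n_m\le n_m+\Pi\le2\Pi$. Otherwise there is a
first $j\le\ell+1$ such that $t_j$ violates a guard, say on the first
counter. If the guard is ${=}0$, then $\gamma_j\ge1$ and
$\Pi\ge n_j-x_j\ge\hat n_j/2-3\Pi$. If it is ${>}0$, then $\gamma_j=0$ and
$\Pi\ge2x_j-n_j\ge\hat n_j-5\Pi$. In all cases $n_1\le2^{\ell+3}\Pi$, and
the session has length at most $2^{\ell+7}\Pi$.

Every word therefore has a run of upper average at least $2^{-\ell-8}$,
and $\val(G)>0$. This proves both lower bounds. For the upper bound,
$\val(G)>0$ is semi-decidable by Theorem~\ref{thm:main}.\qed

\subsection{Decidability: Proof of Theorem~\ref{thm:lower}}

Rescale the weights to integers in $[-W,W]$, with $W\ge1$. For a word $v$,
let $M_v(p,q)$ be the largest weight of a path on $v$ from $p$ to $q$, or
$-\infty$ if there is none. Its \emph{support} is the relation
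$B(v)=\{(p,q)\mid M_v(p,q)>-\infty\}$. The map $B$ is a morphism onto a
finite monoid $\mathcal M$.

Let $v$ be nonempty with idempotent support. A state $r$ is
\emph{$v$-positive} if $M_{v^j}(r,r)>0$ for some $j\ge1$. This is
decidable. Let $A(v)$ be the set of pairs $(p,q)$ such that
$(p,r),(r,q)\in B(v)$ for some $v$-positive $r$. By removing cycles, we
see that
\begin{equation}\label{eq:dead}
 M_{v^j}(p,q)\le|Q|\,W|v|\qquad
 \text{for all }j\ge1\text{ and }(p,q)\notin A(v).
\end{equation}
Let $\mathcal S$ be the semigroup of pairs of relations generated by all
$(B(v),A(v))$ and by all $(B(a),B(a))$ with $a\in\Sigma$. It is finite and
its elements can be enumerated. Every $(B,A)\in\mathcal S$ has
$A\subseteq B$. We prove the following lemma below.

\begin{lemma}\label{lem:labels}
There is $n\ge1$ such that, for every word $v$ of length $n$, some
$(B(v),A)\in\mathcal S$ satisfies $M_v(p,q)>0$ for all $(p,q)\in A$.
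\end{lemma}

A \emph{witness} consists of a word $u$ and a pair $(B,A)\in\mathcal S$
such that no state reachable from $q_0$ by $B(u)B^*$ lies on a cycle of
$A$. Let $(\ast_n)$ be the statement that every infinite word has a run
with positive weight on all but finitely many of its successive factors of
length $n$. This is the universality of a B\"uchi automaton over
$\Sigma^n$, so it is decidable. We search in parallel for a witness and
for an $n$ satisfying $(\ast_n)$.

If $(\ast_n)$ holds, every word has a run of lower average at least $1/n$,
and the answer is no.

Given a witness, write $(B,A)$ as a product of generators. Eve plays $u$
and then repeats this product for ever. She plays $a$ for a generator
$(B(a),B(a))$. In the $i$th repetition, she plays $v^j$ for a generator
$(B(v),A(v))$, where $j=i(t+1)$ and $t$ is the length of the word so far.
Every run crosses infinitely many of the factors $v^j$ along a pair
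outside $A(v)$. Otherwise it would eventually cross each repetition along
a pair of $A$, and would give a reachable cycle of $A$.
By~\eqref{eq:dead}, its lower average is at most $0$, and the answer is
yes.

Suppose that there is no witness, and take $n$ from
Lemma~\ref{lem:labels}. Cut any infinite word into factors of length $n$,
and label each by the pair given by the lemma. By Ramsey's theorem, after
some prefix $u$, the factors can be grouped so that the labels of every
group have the same product $(B,A)$. This is not a witness. So some run
eventually crosses each factor along a pair in the second component of its
label, and it can do so with positive weight. Thus $(\ast_n)$ holds, and
the search terminates.\qed

\begin{proof}[of Lemma~\ref{lem:labels}]
For a nonempty word $v$, let
\[
 \varphi(v)=\max_{(B(v),A)\in\mathcal S}\
 \min\bigl(\{W|v|\}\cup\{M_v(p,q)\mid(p,q)\in A\}\bigr).
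\]
Then $|\varphi(v)|\le W|v|$ and $\varphi(vv')\ge\varphi(v)+\varphi(v')$.
We use the following consequence of the semi-uniform subadditive ergodic
theorem and of Kingman's theorem (\cite{Schreiber}, see
also~\cite[Appendix~A]{Morris}). For any function with these two
properties, there is an ergodic shift-invariant probability measure on
$\Sigma^\omega$ such that almost every $x$ satisfies
\[
 \lim_n\tfrac1n\,\varphi(x_1\cdots x_n)
 =\lim_n\tfrac1n\min_{|v|=n}\varphi(v).
\]
Suppose that the lemma fails, so that this limit is at most $0$. By
Birkhoff's theorem, we can choose such an $x$ in which every factor occurs
with positive density. We show that the left-hand limit is positive.

\paragraph{A dense factorisation}
Choose a nonempty factor $z_0$ of $x$ for which the ideal
$\mathcal MB(z_0)\mathcal M$ has least cardinality. By Ramsey's theorem,
$x$ has a factor $z_1z_2z_3z_4$ where the $z_i$ all contain $z_0$ and have
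the same idempotent support $e$. Take disjoint occurrences of this factor
with positive lower density, and cut each between $z_2$ and $z_3$.

The support of the factor between two cuts lies in $e\mathcal Me$. By
minimality, it generates the same ideal as $e$. Since $\mathcal M$ is
finite, it belongs to the maximal subgroup with identity $e$. Colour each
later cut by the support of the factor from the first cut to it, and keep
one colour of positive upper density. We obtain $x=uv_1v_2\cdots$ with
\[
 \limsup_m\ m/|uv_1\cdots v_m|>0,
\]
where every product of consecutive $v_i$ has the form $z_3yz_2$ with
$B(y)=e$. Below, $v$ and $v'$ denote such products.

\paragraph{Classes}
The relation $e$ is transitive. A \emph{class} is a maximal nonempty set
$X$ of states with $X\times X\subseteq e$. If two words have support $e$,
a path on their concatenation between two states of $X$ is in $X$ at the
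junction. For a nonempty word $t$ with support $e$, either all or none of
the states of $X$ are $t$-positive. Call $X$ \emph{robust} if they are
$t$-positive for every such $t$.

Let $C=2W(|z_2|+|z_3|)$. If $r,r'\in X$ and $(p,r),(r',q)\in e$, we can
reroute an optimal path from $r$ to $r'$ inside $z_3$ and $z_2$. This
gives
\begin{equation}\label{eq:reroute}
 M_v(p,q)\ge M_v(r,r')-C .
\end{equation}

Let $X$ be robust, and let $N_v$ be the restriction of $M_v$ to
$X\times X$. Then $N_{vv'}$ is the max-plus product of $N_v$ and $N_{v'}$.
The entries of $N_v$ are within $C$ of each other by~\eqref{eq:reroute},
and one of them is positive, so all exceed $-C$. Up to an additive
constant there are at most $P=(C+1)^{|Q|^2}$ such matrices. If
$N_{vv'}=N_v+\gamma$ for a constant $\gamma$, then multiplying $N_v$ by
the $j$th power of $N_{v'}$ adds $j\gamma$. As $N_{v'}$ has a positive
cycle, the integer $\gamma$ is at least $1$.

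Put $L=P(2C+2)$. Among the $L$ partial products of any $L$ consecutive
$v_i$, at least $2C+2$ have the same matrix up to a constant. The last of
these has entries above $C+1$, so the full product has entries at least
$1$. Hence all entries of $N_{v_1\cdots v_m}$ are at least
$\lfloor m/L\rfloor-C$.

\paragraph{A common label}
Choose nonempty words $t_1,\dots,t_s$ with support $e$, where $s\ge1$, so
that each non-robust class fails to be $t_i$-positive for some $i$. Let
$A=(A(t_1)\cdots A(t_s))^{|Q|}$. Then $(e,A)\in\mathcal S$.

A pair $(p,q)\in A$ gives an $e$-chain from $p$ to $q$ through $s|Q|$
states, which are positive for $t_1,\dots,t_s$ in turn. The class changes
fewer than $|Q|$ times along the chain. So it is constant during one of
the $|Q|$ repetitions, and that class is robust. By~\eqref{eq:reroute},
$M_{v_1\cdots v_m}(p,q)\ge\lfloor m/L\rfloor-2C$. Therefore
$\varphi(uv_1\cdots v_m)\ge\lfloor m/L\rfloor-2C-W|u|$ for all $m$, which
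contradicts the choice of $x$.\qed
\end{proof}

\end{document}
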